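# Truncation and slab percolation for connected enhancements in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duncan, Schweinhart and Sivakoff asked when the critical probability of enhancement percolation is the limit of the critical probabilities of its truncations. They proved that it is for rotation-invariant families of connected nearest-neighbour enhancements of $\mathbb Z^2$. We prove it for every translation-invariant family of connected enhancements of $\mathbb Z^d$, $d\ge2$, with added edges of arbitrary length. The truncated model may even be confined to a slab. This applies to entanglement percolation with free boundary conditions. The proof gives a finite-size criterion that is uniform over all such families. We also show that continuity can fail without connectedness.

## 1. Introduction

### The model

Let $d\ge2$. A configuration is a set $\omega$ of nearest-neighbour edges of $\mathbb Z^d$. Let $(\omega_p)_{p\in[0,1]}$ be Bernoulli bond percolation in its standard increasing coupling.

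Following [DSS1], an *enhancement* is a pair $(T,S)$. Here $S$ is a finite graph with vertices in $\mathbb Z^d$ and edges of any length, and $T$ is a set of nearest-neighbour edges of $S$. The enhancement is *connected* if $S$ is connected. The set $T$ need not be connected. A family $\mathscr E$ of enhancements defines the graph
$$\Phi(\omega)=\omega\cup\bigcup\{S:(T,S)\in\mathscr E,\ T\subset\omega\}.$$
The family is *translation-invariant* if it is closed under translations of $\mathbb Z^d$.

Define $\Phi_n$ in the same way, using only those $S$ of $\ell^\infty$-diameter at most $n$. Define $\Phi_n^{\rm slab}$ by further keeping only those $S$, and those edges of $\omega$, that lie in $\mathbb Z^2\times[-n,n]^{d-2}$.

A *cluster* is the vertex set of a connected component. A random graph *percolates* if it has an infinite cluster with positive probability. For any of these maps $\Psi$, put $p_c(\Psi)=\inf\{p:\Psi(\omega_p)\text{ percolates}\}$.

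### Previous results

Question 1 of [DSS1] asks when $p_c(\Phi_n)\to p_c(\Phi)$. The best results I know of are the following.

* The main theorem of [DSS1] gives convergence when $d=2$, the family is invariant under lattice rotations, and every $S$ is a connected subgraph of the nearest-neighbour lattice. Its proof uses planar crossing arguments.
* For $d\ge3$, [DSS1] has a partial result. Suppose each $S$ contains a cube of size comparable to its diameter. Then some truncation percolates whenever $p$ exceeds an auxiliary threshold for the appearance of large enhancements.
* For entanglement, the same authors [DSS2] prove continuity in slabs of a threshold that is already truncated.

For the empty family, convergence of slab thresholds is the Grimmett–Marstrand theorem [GM]; see [DERST] for a recent proof. Truncation theorems for long-range percolation, such as [MS] and [HST], concern independent edges. They do not apply to enhancements, which are dependent at unbounded range.

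### New results

**Theorem 1.** *For every $d\ge2$ and every translation-invariant family of connected enhancements,*
$$\lim_{n\to\infty}p_c(\Phi_n)=\lim_{n\to\infty}p_c(\Phi_n^{\rm slab})=p_c(\Phi).$$

This removes three hypotheses from the main theorem of [DSS1]: dimension two, rotation invariance, and nearest-neighbour edges. It also adds the slab conclusion. It follows from a uniform criterion.

**Theorem 2.** *For every $d\ge2$ and $\varepsilon\in(0,1)$ there is $K=K(d,\varepsilon)$ with the following property. Take any translation-invariant family of connected enhancements and any $p\le1-\varepsilon$. If*
$$\mathbb P\big(\text{the cluster of }0\text{ in }\Phi(\omega_p)\text{ has at least }K\text{ vertices}\big)\ge\varepsilon,$$
*then $\Phi_n^{\rm slab}(\omega_{p+\varepsilon})$ percolates for some $n$.*

Connectedness cannot be omitted.

**Theorem 3.** *For every $d\ge2$ there is a family of enhancements, invariant under all lattice symmetries and using only nearest-neighbour edges, for which $p_c(\Phi)<\lim_n p_c(\Phi_n)$.*

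Theorem 1 also fails for $d=1$. If an open edge activates every interval containing it, then $p_c(\Phi)=0$ while $p_c(\Phi_n)=1$.

**Entanglement.** The motivating example in [DSS1] has $d=3$. There $T$ ranges over the finite entangled graphs, meaning those not separated by a sphere in their complement, and $S$ is the complete graph on the vertices of $T$. Two entangled graphs sharing a vertex have an entangled union. So $p_c(\Phi)$ is the free entanglement threshold $p_{\rm e}^0$ of Grimmett and Holroyd [GH]. Theorem 1 therefore gives the following.

**Corollary.** *The truncated entanglement thresholds converge to $p_{\rm e}^0$. For every $p>p_{\rm e}^0$, open entangled graphs of bounded diameter percolate in some slab.*

We make no claim about the wired threshold $p_{\rm e}^1$. Nor do we treat the variant with $T\not\subset S$ mentioned in a remark of [DSS1].

### Idea of the proof

We show that if one cluster is dense in a set of size $2^L$, then after raising $p$ by $O(L^{-1/4})$ one cluster is dense in a set of size $2^{2L}$. These increments are summable as $L$ doubles.

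The difficult case is when the two-point function is small outside a set of limited size. For a large parameter $m$, we then construct a planar window in which a typical cluster has density about $m^{-2}$ or less. On the other hand, breaking up the window requires severing about a fraction $m^{-1}$ of its connections. So about $m$ different clusters must be split.

Because $T\subset S$ and $S$ is connected, different clusters are held together by disjoint sets of open edges. Hence many edges must be closed to break up the window. After sprinkling, the window is therefore connected with probability so close to one that exponentially many copies can be chained together.

Induction over scales with summable sprinkling, sharp thresholds and Hamming distances appears in work on Bernoulli percolation by Contreras, Martineau and Tassion [CMT] and by Easo and Hutchcroft [EH]. Our argument uses no cluster exploration or spatial Markov property.

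## 2. Facts about product measure

Fix $a\in(0,1/2)$. In Sections 2–4, all percolation parameters lie in $[a,1-a]$. Functions and events are Borel and may depend on infinitely many edges.

For an increasing function $f$ with values in $[0,1]$, put
$$D_ef(\omega)=f(\omega\cup\{e\})-f(\omega\setminus\{e\}),\qquad I_s(f)=\sum_e\mathbb E\,D_ef(\omega_s).$$
Raise the parameter on a finite set of edges only and apply Russo's formula. This shows that the derivative of the monotone function $s\mapsto\mathbb Ef(\omega_s)$ is at least $I_s(f)$ wherever it exists. Hence
$$\int_0^1I_s(f)\,ds\le1.\tag{1}$$

We use hypercontractivity for biased bits, in the following form. There is $\kappa=\kappa(a)\in(0,1]$ such that, for $s\in[a,1-a]$, $\rho\in[0,1]$ and bounded $g$,
$$\sum_{A}\rho^{|A|}\hat g(A)^2\le\|g\|_{1+\rho^\kappa}^2.\tag{2}$$
The norm and the orthonormal Fourier–Walsh coefficients are taken with respect to the law of $\omega_s$, and $A$ ranges over finite edge sets. This follows from the two-point logarithmic Sobolev inequality, tensorization and Gross's theorem; see [DS, Section 3 and Appendix]. It extends to countably many bits by martingale convergence.

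The next lemma adapts the hypercontractive approach to noise sensitivity [BKS].

**Lemma 4.** *There is $c=c(a)>0$ with the following property. Let $s<q$, let $f$ be increasing with values in $[0,1]$, and let $U\subset\mathbb Z^d$ be finite and nonempty. Put $F(\omega)=|U|^{-1}\sum_{u\in U}f(\omega-u)$. Then*
$$\mathbb E\,\Big|\mathbb E[F(\omega_s)\mid\omega_q]-\mathbb Ef(\omega_s)\Big|\le(1+I_s(f))\,|U|^{-c(q-s)}.$$

*Proof.* Assume that $I=I_s(f)$ is finite. Take two copies of $\omega_s$ that are conditionally independent given $\omega_q$. Their pairs of coordinates are independent over edges, with correlation
$$\rho=\frac{s(1-q)}{q(1-s)}\le1-(q-s).$$
Put $\gamma=\kappa(q-s)/2$, so that $2/(1+\rho^\kappa)\ge1+\gamma$.

We have $0\le D_eF\le1$, and $\hat F(A)=\sqrt{s(1-s)}\,\widehat{D_eF}(A\setminus\{e\})$ for $e\in A$. Thus (2) gives
$$\operatorname{Var}\mathbb E[F(\omega_s)\mid\omega_q]=\sum_{A\ne\emptyset}\rho^{|A|}\hat F(A)^2\le\sum_e\sum_A\rho^{|A|}\widehat{D_eF}(A)^2\le\sum_e(\mathbb ED_eF)^{1+\gamma}.$$
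Now $\sum_e\mathbb ED_eF=I$. The edges $e-u$, $u\in U$, are distinct, so $\mathbb ED_eF\le I/|U|$. The variance is therefore at most $(1+I)^2|U|^{-\gamma}$. Take $c=\kappa/4$. ∎

This gives a sharp threshold statement of Friedgut–Kalai type [FK].

**Lemma 5.** *Let $\mathcal A$ be increasing, with $\mathbb P(\omega_p\in\mathcal A)\ge t>0$. The probability that no translate of $\mathcal A$ by an element of $U$ occurs in $\omega_{p+2\delta}$ is at most $t^{-1}(1+\delta^{-1})|U|^{-c\delta}$.*

*Proof.* By (1), choose $s\in[p,p+\delta]$ with $I_s(1_{\mathcal A})\le1/\delta$. Apply Lemma 4 with $f=1_{\mathcal A}$ and $q=p+2\delta$. If no translate occurs in $\omega_q$, the conditional expectation is zero, whereas its mean is at least $t$. ∎

An increasing event $\mathcal A$ is *finitely witnessed* if every $\omega\in\mathcal A$ has a finite subset belonging to $\mathcal A$. Call $\omega$ *$h$-robust* for $\mathcal A$ if $\omega\setminus W\in\mathcal A$ whenever $|W|\le h$. The next lemma is a form of a standard inequality [G, Section 2.5].

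**Lemma 6.** *Let $\mathcal A$ be increasing and finitely witnessed. If $\omega_q$ is $h$-robust with probability at least $1/2$, then $\mathbb P(\omega_{q+\delta}\notin\mathcal A)\le e^{-2\delta h}$.*

*Proof.* We may assume $\mathcal A^c\neq\emptyset$. First suppose that $\mathcal A$ depends on finitely many edges, and restrict to those edges. Let $H(\omega)$ be the least number of edges whose removal takes $\omega$ out of $\mathcal A$. Both $H$ and $|\omega|-H$ are increasing. By the Harris inequality,
$$s(1-s)\frac d{ds}\mathbb P(\omega_s\notin\mathcal A)=\operatorname{Cov}(|\omega_s|,1_{\mathcal A^c})\le\operatorname{Cov}(H,1_{\mathcal A^c})=-\mathbb EH(\omega_s)\,\mathbb P(\omega_s\notin\mathcal A).$$
Integrating gives
$$\mathbb P(\omega_{q+\delta}\notin\mathcal A)\le\exp\big(-4\delta h\,\mathbb P(\omega_q\text{ is }h\text{-robust})\big).$$

In general, every $h$-robust $\omega$ has a finite $h$-robust subset. This follows by induction on $h$: take a finite $\omega'\subset\omega$ in $\mathcal A$, and for each $e\in\omega'$ adjoin a finite $(h-1)$-robust subset of $\omega\setminus\{e\}$. Now apply the last display to $\{\omega:\omega\cap E\in\mathcal A\}$ and let the finite edge set $E$ exhaust the lattice. ∎

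## 3. The induction over scales

Fix an integer $\ell\ge1$. Let $\Psi$ be any one of the maps $\Phi_n^{\rm slab}$, for any translation-invariant family of connected enhancements. In this section and the next, a "cluster of $\omega$" means a cluster of $\Psi(\omega)$.

Identify $\mathbb Z^2$ with $\mathbb Z^2\times\{0\}^{d-2}$. The map $\Psi$ is increasing, commutes with translations in $\mathbb Z^2$, and retains the open edges of $\mathbb Z^2$. Connectedness of the enhancements is used only through the following property.

> **(W)** If $C$ is a cluster of $\omega$, and $\eta$ contains every edge of $\omega$ with both endpoints in $C$, then $C$ is contained in a cluster of $\eta$.

Indeed, an activated $S$ that meets $C$ lies entirely in $C$. Since $T\subset S$, it is also activated in $\eta$.

Let $J=\{0,e_1,\dots,(\ell-1)e_1\}$. For a cluster $C$, put
$$\widehat C=\{z\in\mathbb Z^2:(z+J)\cap C\ne\emptyset\}.$$
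Each $z$ lies in $\widehat C$ for at most $\ell$ clusters $C$.

Given a finitely supported probability measure $\pi$ on $\mathbb Z^2$, say that $C$ **$\alpha$-owns** $x\in\mathbb Z^2$ if $\pi(\widehat C-x)\ge\alpha$. Write $x\sim_\alpha y$ if some cluster $\alpha$-owns both $x$ and $y$. This is an increasing, finitely witnessed event. The relation need not be transitive.

For an integer $L$, call $\pi$ **$L$-spread** if $\max_z\pi(z)\le2^{-L}$ and there is a finite $U\subset\mathbb Z^2$ such that
$$|U|\ge2^L,\qquad e_1,e_2\in U,\qquad|\pi(A+u)-\pi(A)|\le1/L\quad(A\subset\mathbb Z^2,\ u\in U).$$
For such a measure:

> **(S)** A cluster that $\alpha$-owns $x$ also $(\alpha-1/L)$-owns $x\pm u$ for every $u\in U$.

Let $\mathsf H(L,p,\alpha)$ be the statement that, for some $L$-spread $\pi$, with probability at least $1/2$ some cluster of $\omega_p$ $\alpha$-owns $0$.

**Proposition 7.** *There is $L_0=L_0(a,\ell)$ such that, if $L\ge L_0$, $a\le p\le1-a-10L^{-1/4}$ and $3/4+L^{-1/4}\le\alpha\le1$, then*
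$$\mathsf H(L,p,\alpha)\ \Longrightarrow\ \mathsf H\big(2L,\ p+10L^{-1/4},\ \alpha-L^{-1/4}\big).$$

For the proof, fix $\pi$ and $U$ witnessing $\mathsf H(L,p,\alpha)$. All estimates below hold once $L$ is large in terms of $a$ and $\ell$ alone. Set
$$\delta=L^{-3/4},\qquad N=\lceil\sqrt L\rceil,\qquad h=L^2,\qquad m=L^6,\qquad t=m^{-4}.$$
For $0\le j\le3N+3$, put
$$p_j=p+3j\delta,\qquad\alpha_j=\alpha-(j+1)/L.$$
Then $p_j\le p+10L^{-1/4}$ and $\alpha_j\ge\alpha-L^{-1/4}\ge3/4$. Define
$$G_j=\{v\in\mathbb Z^2:\mathbb P(0\sim_{\alpha_j}v\text{ in }\omega_{p_j})\ge t\}.$$
Define $G_j^+$ in the same way, with $1-t$ in place of $t$. We have $G_j^+\subset G_j\subset G_{j+1}$. By (S), $0,e_1,e_2\in G_0$. We write $kG$ for the $k$-fold sumset $G+\dots+G$.

Say that $x$ is **glued at $s$** if all clusters of $\omega_s$ that $\frac34$-own $x$ lie in one cluster of $\omega_{s+\delta}$.

**Lemma 8.** *The probability that $x$ is not glued at $s$ is at most $\exp(-2^{L/2})$.*

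*Proof.* Condition on $\omega_s$. At most $4\ell/3$ clusters $\frac34$-own $x$. For any two of them, $\pi((\widehat C\cap\widehat{C'})-x)\ge1/2$, so $|\widehat C\cap\widehat{C'}|\ge2^{L-1}$. Restricting the first coordinate to one residue class modulo $\ell$, we find at least $2^{L-1}/\ell$ disjoint segments $z+J$ that meet both clusters.

These segments are fully open in $\omega_{s+\delta}$ independently, each with conditional probability at least $\delta^\ell$. So the failure probability is at most $\ell^2\exp(-\delta^\ell2^{L-1}/\ell)\le\exp(-2^{L/2})$. ∎

**Lemma 9.** *For $0\le j\le3N+2$ and $1\le k\le1/t$, we have $kG_j\subset G_{j+1}^+$.*

*Proof.* For $v\in G_j$, Lemma 5 and (S) give
$$\mathbb P(0\not\sim_{\alpha_{j+1}}v\text{ in }\omega_{p_j+2\delta})\le t^{-1}(1+L^{3/4})2^{-cL^{1/4}}.$$
Let $0=x_0,x_1,\dots,x_k$ have increments in $G_j$. Suppose that $x_{i-1}\sim_{\alpha_{j+1}}x_i$ in $\omega_{p_j+2\delta}$ for each $i$, and that $x_1,\dots,x_{k-1}$ are glued at $p_j+2\delta$. Then $0\sim_{\alpha_{j+1}}x_k$ in $\omega_{p_{j+1}}$. These conditions fail with probability at most
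$$t^{-2}(1+L^{3/4})2^{-cL^{1/4}}+t^{-1}\exp(-2^{L/2})\le t.\qquad∎$$

The main step is the following lemma, proved in Section 4.

**Lemma 10.** $|G_{3N+1}|\ge9^L$.

*Proof of Proposition 7, given Lemma 10.* Put $j=3N+1$. Choose $v_1,\dots,v_{2L}\in G_j$ successively, so that no $v_i$ is a combination of its predecessors with coefficients in $\{-1,0,1\}$. This is possible because fewer than $9^L$ points are excluded at each stage. The $2^{2L}$ subset sums of these vectors are distinct.

Put $v_{2L+1}=e_1$ and $v_{2L+2}=e_2$. Let $\lambda$ be the law of $\sum_{i=1}^{2L+2}\xi_iv_i$, where the $\xi_i$ are independent and uniform on $\{0,\dots,4L^2-1\}$. Put $\pi'=\lambda*\pi$.

We check that $\pi'$ is $2L$-spread. The parities of the $\xi_i$ are independent fair bits, independent of the values $\lfloor\xi_i/2\rfloor$. Hence $\max\lambda\le2^{-2L}$. Translation by one $v_i$ moves $\lambda$ by at most $1/(4L^2)$ in total variation. So translation by $e_1$, by $e_2$, or by a subset sum of $v_1,\dots,v_{2L}$ moves it by at most $1/(2L)$. Convolution with $\pi$ preserves these bounds.

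By Lemma 9, $\lambda$ is supported in $G_{j+1}^+$. By Markov's inequality, with probability at least $1-Lt$,
$$\lambda\{v:0\sim_{\alpha_{j+1}}v\text{ in }\omega_{p_{j+1}}\}\ge1-1/L.$$
If also $0$ is glued at $p_{j+1}$, then a single cluster $C$ of $\omega_{p_{j+2}}$ $\alpha_{j+1}$-owns all these points $v$. In that case
$$\pi'(\widehat C)=\sum_v\lambda(v)\pi(\widehat C-v)\ge(1-1/L)\alpha_{j+1}\ge\alpha_{j+2}.$$
By Lemma 8 this happens with probability at least $1/2$. Thus $\mathsf H(2L,p_{3N+3},\alpha_{3N+3})$ holds, and the proposition follows by monotonicity. ∎

## 4. Proof of Lemma 10

Suppose for a contradiction that $|G_{3N+1}|<9^L$.

### Step 1. Choosing a parameter and a step distribution

The product of the $N$ ratios $|G_{2i}|/|G_{2i-2}|$, $1\le i\le N$, is less than $9^L$. So we can fix $j\in\{1,3,\dots,2N-1\}$ with
$$|G_{j+1}|\le9^{\sqrt L}|G_{j-1}|.$$
Put $G=G_{j+1}$ and $q=p_{3N}$. For any configuration, define
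$$\mathcal N(x)=\{y:x\sim_{\alpha_j}y\},\qquad M(x)=|\mathcal N(x)\cap(x+G)|.$$
The functions $g_{v,r}=1\{v\in\mathcal N(0),\ M(0)\ge2^r\}$ are increasing. By (1), we can fix $s\in[p_j,p_{j+1}]$ such that
$$\sum_{v\in G}\sum_{r=0}^{4L}I_s(g_{v,r})\le\frac{(4L+1)|G|}{3\delta}\le L^2|G|.\tag{3}$$
Note that $q-s\ge3N\delta\ge L^{-1/4}$.

From now on, $\mathcal N$ and $M$ are evaluated in $\omega_s$. By monotonicity,
$$\mathbb P(v\in\mathcal N(0))<t\qquad(v\notin G).\tag{4}$$

Lemma 9 gives $G_{j-1}\subset G_j^+$. Hence $M(0)\ge|G_{j-1}|/2$ with probability at least $1-2t\ge1/2$. On this event $1\le M(0)<2^{4L}$. We can therefore fix $V=2^r$, with $0\le r<4L$, such that
$$V\ge|G_{j-1}|/4,\qquad\mathbb P(V\le M(0)<2V)\ge1/(8L).$$

For $v\in G$, define
$$f(x,v)=1\{x+v\in\mathcal N(x),\ V\le M(x)<2V\},$$
and put
$$Z=\sum_{v\in G}\mathbb Ef(0,v),\qquad\mu(v)=\frac{\mathbb Ef(0,v)}Z.$$
Then $\mu$ is a probability measure on $G$ with $\max\mu\le1/Z$. Since $Z=\mathbb E[M(0);\,V\le M(0)<2V]$,
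$$Z\ge\frac V{8L}\ge\frac{|G|}{32L\,9^{\sqrt L}}.\tag{5}$$

### Step 2. Constructing a window

Put $\mathcal D=G_{j+2}$. Then $|\mathcal D|<9^L$. By Lemma 9, $\mathcal D$ contains all sums of at most $6m+100L$ elements of $G$.

Let $(R_i)$ be the random walk from $0$ with step distribution $\mu$. We use the entropy-increment argument of Kaimanovich and Vershik [KV]. The Shannon entropy of $R_{100L}$ is at most $\log|\mathcal D|\le L\log9$. So for some $1\le k\le100L$,
$$\sum_v\mu(v)\,\mathrm{KL}(v+R_{k-1}\,\|\,R_k)=\operatorname{Ent}(R_k)-\operatorname{Ent}(R_{k-1})\le\frac{\log9}{100}<\frac1{40}.$$
Here KL denotes the relative entropy between the two laws.

Let $A$ be the set of $v\in\operatorname{supp}\mu$ for which this relative entropy is at most $1/8$. Markov's inequality gives $\mu(A)\ge1/2$, so $|A|\ge Z/2$. Pinsker's inequality gives
$$d_{\rm TV}(v+R_{k-1},R_k)\le1/4\qquad(v\in A).\tag{6}$$

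Our window is
$$B=mA+\{0,\dots,m-1\}^2.$$
The $m$-fold Minkowski sum of $A+[0,1]^2$ is $B+[0,1]^2$. The planar Brunn–Minkowski inequality and (5) give
$$|B|\ge m^2|A|\ge\frac{m^2V}{16L}.\tag{7}$$
Every maximal horizontal run in $B$ has at least $m$ points, so
$$|B\cup(B+e_1)|\le(1+1/m)|B|.\tag{8}$$

For a configuration $\eta$, let $\Gamma(\eta)$ be the graph on $\mathcal D$ joining $x$ and $y$ when $x\sim_{\alpha_{j+2}}y$ in $\eta$. Define
$$\mathcal A=\{\eta:\text{some component of }\Gamma(\eta)\text{ contains at least }\tfrac34|B|\text{ points of }B\}.$$
This event is increasing and finitely witnessed. We will show that $\omega_q$ is $h$-robust for $\mathcal A$ with probability at least $1/2$.

### Step 3. A deterministic sufficient condition for $\mathcal A$

Write each $y\in B$, in a fixed way, as a sum of $3m$ elements of $A\cup\{0,e_1,e_2\}\subset G$. Let $0=y^{(0)},\dots,y^{(3m)}=y$ be the partial sums.

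Let $X,X'$ be uniform on $B$, independent of each other and of the walk. Let $\nu$ be the average of the laws of
$$X+X'^{(n)}+R_i,\qquad0\le n\le3m,\quad0\le i<k.$$
Since $X$ is an independent summand, $\max\nu\le1/|B|$.

Call $(x,v)$ *broken in $\eta$* if $x\not\sim_{\alpha_{j+1}}x+v$ in $\eta$. Put
$$b_\eta(x)=\mu\{v:(x,v)\text{ is broken in }\eta\},\qquad\sigma(\eta)=\sum_x\nu(x)b_\eta(x).$$
We claim that
$$3200\,mL\,\sigma(\eta)\le1/4\quad\Longrightarrow\quad\eta\in\mathcal A.\tag{9}$$

Fix $\eta$. Call $z\in(6m)G$ *good* if $\sum_{i<k}\mathbb E\,b_\eta(z+R_i)<1/4$. If $z$ is good, then with probability greater than $3/4$ the whole walk $z+R_0,\dots,z+R_k$ stays in the $\Gamma(\eta)$-component of $z$.

Suppose that $z$ and $z+v$ are good, with $v\in A\cup\{e_1,e_2\}$. Then they lie in the same component, for the following reasons.

* Suppose $v\in\{e_1,e_2\}$. Since $b_\eta(z)<1$, some cluster $\alpha_{j+1}$-owns $z$. By (S), $z\sim_{\alpha_{j+2}}z+v$.
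* Suppose $v\in A$. The point $z+v+R_{k-1}$ lies in the component of $z+v$ with probability greater than $3/4$. By (6), $z+R_k$ lies in that component with probability greater than $1/2$. It also lies in the component of $z$ with probability greater than $3/4$. So the two components coincide.

Consequently, if all the points $X+X'^{(n)}$ and $X'+X^{(n)}$ are good, then $X$ and $X'$ both lie in the component of $X+X'$. By Markov's inequality, the probability that one of these points is not good is at most
$$2\cdot4\,(3m+1)k\,\sigma(\eta)\le3200\,mL\,\sigma(\eta).$$
Under the hypothesis of (9), two independent uniform points of $B$ thus lie in the same component with probability at least $3/4$. Some component then contains at least $3/4$ of $B$. This proves (9).

### Step 4. Robustness

Given $\omega_q$, the configuration $\omega_s$ is obtained by retaining each edge independently with probability $s/q$. Conditional expectations below are averages over this thinning. Define
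$$Q(x,v)=\mathbb E\Big[\frac1{|U|}\sum_{u\in U}f(x+u,v)\,\Big|\,\omega_q\Big],\qquad\Delta_1=\sum_x\nu(x)\sum_{v\in G}\Big|\frac{Q(x,v)}Z-\mu(v)\Big|.$$
We have $f(0,v)=g_{v,r}-g_{v,r+1}$. Apply Lemma 4 to both terms. Using (3), (5) and $q-s\ge L^{-1/4}$, we obtain
$$\mathbb E\Delta_1\le\frac{(2+L^2)|G|}Z\,2^{-cL^{3/4}}\le32L(2+L^2)\,9^{\sqrt L}\,2^{-cL^{3/4}}\le m^{-2}.$$

Let $\bar\nu$ be the convolution of $\nu$ with the uniform measure on $U$. Then $\max\bar\nu\le1/|B|$. Call $y$ *heavy* if
$$\bar\nu\big(\mathcal N(y)\setminus(y+G)\big)>m^{-2}.$$
By (4) and Markov's inequality, each $y$ is heavy with probability at most $tm^2=m^{-2}$. So
$$\Delta_2=\mathbb E[\bar\nu(\text{heavy points})\mid\omega_q]$$
also has mean at most $m^{-2}$. With probability at least $1/2$,
$$\Delta_1\le4m^{-2}\quad\text{and}\quad\Delta_2\le4m^{-2}.\tag{10}$$

Fix $\omega_q$ satisfying (10). Fix any edge set $W$ with $|W|\le h$, and put $\eta=\omega_q\setminus W$. Only the thinning $\omega_s\subset\omega_q$ remains random.

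Say that a cluster of $\omega_s$ is *hit* if it contains both endpoints of an edge of $W$. Clusters are disjoint, so at most $h$ are hit. By (W), every cluster that is not hit is contained in a cluster of $\eta$. Put
$$O=\{y:M(y)<2V\text{ and some hit cluster }\alpha_j\text{-owns }y\}.$$

Suppose that $(x,v)$ is broken in $\eta$ and that $f(x+u,v)=1$, where $u\in U$. Some cluster of $\omega_s$ then $\alpha_j$-owns $x+u$ and $x+u+v$. By (S), it $\alpha_{j+1}$-owns $x$ and $x+v$. Since $(x,v)$ is broken, this cluster must be hit. Hence $x+u\in O$.

Also, $\sum_{v\in G}f(y,v)\le2V$ for every $y$. These two facts give
$$\sigma(\eta)\le\Delta_1+\frac1Z\sum_{\substack{x\in\mathbb Z^2,\ v\in G\\(x,v)\text{ broken}}}\nu(x)Q(x,v)\le\Delta_1+\frac{2V}Z\,\mathbb E[\bar\nu(O)\mid\omega_q].\tag{11}$$

It remains to bound $\bar\nu(O)$. Suppose a hit cluster $\alpha_j$-owns a point $y\in O$ that is not heavy. Every point that this cluster $\alpha_j$-owns belongs to $\mathcal N(y)$. By (7),
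$$\bar\nu(\mathcal N(y))\le\frac{2V}{|B|}+m^{-2}\le33Lm^{-2}.$$
There are at most $h$ hit clusters, so
$$\bar\nu(O)\le\bar\nu(\text{heavy points})+33Lhm^{-2}.$$
Substituting into (11), and using (5) and (10), we get
$$\sigma(\eta)\le4m^{-2}+16L(4+33Lh)m^{-2}\le600L^4m^{-2}.$$
Since $m=L^6$, we have $mL\sigma(\eta)\le600/L$. So (9) gives $\eta\in\mathcal A$.

As $W$ was arbitrary, every $\omega_q$ satisfying (10) is $h$-robust. Lemma 6 now yields
$$\mathbb P(\omega_{q+\delta}\notin\mathcal A)\le e^{-2\delta h}=\exp(-2L^{5/4}).\tag{12}$$

### Step 5. Chaining windows

Consider the event that, for every $0\le n<9^L$, the translate of $\mathcal A$ by $ne_1$ occurs in $\omega_{q+\delta}$ and every point of $\mathcal D+ne_1$ is glued at $q+\delta$. By (12) and Lemma 8, it fails with probability at most
$$9^L\exp(-2L^{5/4})+81^L\exp(-2^{L/2})\le1/2.$$

On this event, (8) shows that the large components supplied by consecutive translates of $\mathcal A$ intersect. Their union is therefore connected under $\sim_{\alpha_{j+2}}$, and all its points are glued. So a single cluster of $\omega_{q+2\delta}$ $\alpha_{j+2}$-owns at least $3/4$ of every $B+ne_1$.

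In particular, for each $n$, at least half of the points $x\in B$ satisfy $x\sim_{\alpha_{j+2}}x+ne_1$ in $\omega_{q+2\delta}$. Taking expectations and using translation invariance,
$$\mathbb P(0\sim_{\alpha_{j+2}}ne_1\text{ in }\omega_{q+2\delta})\ge1/4\qquad(0\le n<9^L).$$
Since $q+2\delta\le p_{3N+1}$ and $\alpha_{j+2}\ge\alpha_{3N+1}$, all these $9^L$ points belong to $G_{3N+1}$. This contradiction proves Lemma 10. ∎

## 5. Proofs of Theorems 1 and 2

*Proof of Theorem 2.* Put $a=\varepsilon/10$, so that $[p+a,p+5a]\subset[a,1-a]$. Choose the following constants in order. They depend only on $d$ and $\varepsilon$.

* Choose $\ell$ with $(2/\varepsilon)(1+1/a)\ell^{-ca}\le1/100$.
* Choose $L\ge L_0(a,\ell)$ with $\sum_{i\ge0}10(2^iL)^{-1/4}\le a$.
* Put $r=L2^L+\ell$ and $K=\lceil10r^da^{-dr^d}\rceil$.

Call a cluster *large* if it has at least $K$ vertices. Membership in a large cluster is witnessed by finitely many edges and enhancements. So there is $n_0\ge1$ such that $0$ lies in a large cluster of $\Phi_{n_0}(\omega_{p+a})$ with probability at least $\varepsilon/2$. Lemma 5, with $U=J$ and $\delta=a$, gives
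$$\mathbb P\big(J\text{ meets no large cluster of }\Phi_{n_0}(\omega_{p+3a})\big)\le1/100.\tag{13}$$

**Nearby large clusters merge.** Let $\Lambda=\{0,\dots,r-1\}^d$. Let $\mathcal B$ be the event that the large clusters of $\Phi_{n_0}(\omega_{p+3a})$ meeting $\Lambda$ do not all lie in one cluster of $\Phi_{n_0}(\omega_{p+4a})$. We show that
$$\mathbb P(\mathcal B)\le1/10.\tag{14}$$

Tile a cube of side $wr$ by $w^d$ translates of $\Lambda$, and condition on $\omega_{p+3a}$. Each large cluster meeting the cube has at least $K$ vertices within distance $Kn_0$ of it. So there are at most $(wr+2Kn_0)^d/K$ such clusters. Initially, put each of them in its own class.

Reveal $\omega_{p+4a}$ inside the tiles, one tile at a time. Whenever all edges of a tile are open, merge the classes that meet it. Call a tile *active* if it meets at least two classes just before it is revealed.

An active tile reduces the number of classes with conditional probability at least $a^{dr^d}$. Every tile for which the translate of $\mathcal B$ occurs is active. Therefore
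$$a^{dr^d}w^d\,\mathbb P(\mathcal B)\le(wr+2Kn_0)^d/K.$$
Letting $w\to\infty$ proves (14).

**Starting the induction.** Let $\pi$ be uniform on $\{0,\dots,L2^L-1\}^2$. It is $L$-spread, with $U=\{ie_1:0\le i<2^L\}\cup\{e_2\}$.

By (13) and Markov's inequality, with probability at least $9/10$ the set of $z$ for which $z+J$ meets a large cluster has $\pi$-measure at least $9/10$. For $z\in\operatorname{supp}\pi$, the segment $z+J$ lies in $\Lambda$. By (14), with probability at least $8/10$ some cluster $C$ of $\Phi_{n_0}(\omega_{p+4a})$ has $\pi(\widehat C)\ge9/10$.

This event is witnessed by finitely many edges and enhancements. So for some $n$, the same event for $\Psi=\Phi_n^{\rm slab}$ has probability at least $1/2$. That is, $\mathsf H(L,p+4a,9/10)$ holds for $\Psi$.

**Iterating.** Keep this $\Psi$ fixed and apply Proposition 7 repeatedly. The total increase in the parameter is at most $a$, and the total decrease in $\alpha$ is at most $a/10$. Hence $\mathsf H(L',p+5a,3/4)$ holds for every $L'=2^iL$.

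If $\pi'$ is $L'$-spread and $\pi'(\widehat C)\ge3/4$, then $|C|\ge|\widehat C|/\ell\ge2^{L'-1}/\ell$. Averaging over $\pi'$ and using translation invariance gives
$$\mathbb P\big(J\text{ meets a cluster of }\Psi(\omega_{p+5a})\text{ with at least }2^{L'-1}/\ell\text{ vertices}\big)\ge3/8.$$
Let $L'\to\infty$. Since $J$ is finite, it meets an infinite cluster with probability at least $3/8$. As $p+5a\le p+\varepsilon$, the theorem follows. ∎

*Proof of Theorem 1.* Both sequences of thresholds are nonincreasing, and
$$p_c(\Phi)\le p_c(\Phi_n)\le p_c(\Phi_n^{\rm slab})\le1.$$
Let $p_c(\Phi)<p<1$. The origin lies in an infinite cluster of $\Phi(\omega_p)$ with positive probability. So Theorem 2 applies for every sufficiently small $\varepsilon>0$, and gives $\lim_np_c(\Phi_n^{\rm slab})\le p+\varepsilon$. Let $\varepsilon\downarrow0$ and then $p\downarrow p_c(\Phi)$. ∎

## 6. Proof of Theorem 3

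Choose $0<p<q<1/(2d)$ close enough that $(1-p)^d<(1-q)^{d-1}$. We can then choose $b>1$ with
$$b^d(1-q)^{2d}>1>b^{d-1}(1-p)^{2d}.\tag{15}$$
Put $N_k=\lfloor b^k\rfloor$.

Call $z$ a *$k$-marker* if all $2dk$ edges on the axis-parallel lines through $z$, within distance $k$ of $z$, are closed. The *$k$-shell* of $z$ is
$$\{x:N_k\le\|x-z\|_\infty\le N_k+k^2\}.$$
*Level $k$* adds each nearest-neighbour edge $e$ unless both its endpoints lie in the $k$-shell of some $k$-marker.

The condition for adding $e$ is increasing and depends on finitely many edges. It is therefore described by the enhancements $(T,T\cup\{e\})$, where $T$ ranges over its minimal witnesses. These form a family invariant under all lattice symmetries. Each has diameter at least $N_k-k$, so any truncation involves only finitely many levels.

**At parameter $p$.** The probability that level $k$ fails to add a given edge is at most $Ck^2N_k^{d-1}(1-p)^{2dk}$. By (15), this tends to $0$. So for any infinite set of levels, $\Phi(\omega_p)$ is almost surely the whole lattice. Thus $p_c(\Phi)\le p$.

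**At parameter $q$.** We choose levels inductively so that, after each finite stage, the radius of the cluster of the origin has an exponential tail. With no levels, this holds by path counting.

Suppose it holds for the model $\Psi$ given by finitely many levels. Obtain $\Psi'$ by adding level $k$, and write $N=N_k$. With probability tending to $1$ as $k\to\infty$, both of the following hold.

* There is a $k$-marker in $[-N/2,N/2]^d$. Indeed, this box contains a constant multiple of $(N/k)^d$ independent candidates, and $(N/k)^d(1-q)^{2dk}\to\infty$ by (15).
* No cluster of $\Psi(\omega_q)$ meeting $[-2N,2N]^d$ has diameter at least $k^2$. Indeed, this fails with probability at most $CN^de^{-c'k^2}$, where $C,c'>0$ depend only on $\Psi$.

A path from $[-N/4,N/4]^d$ to the complement of $[-2N,2N]^d$ must cross the marker's shell. Level $k$ adds no edges inside that shell. So when both statements hold, $\Psi'(\omega_q)$ has no such path.

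For large $k$, this crossing event depends only on the edges in $[-4N,4N]^d$. Its translates by $\lfloor N/4\rfloor\mathbb Z^d$ thus form a finitely dependent site percolation. The dependence range is bounded uniformly in $k$, and the density tends to $0$. For large $k$, the usual Peierls count gives exponential decay for $*$-connected paths of these sites. A long path in $\Psi'(\omega_q)$ forces such a path of sites, of length proportional to its diameter. So the cluster radius in $\Psi'(\omega_q)$ again has an exponential tail.

Continuing in this way produces infinitely many levels, no finite collection of which percolates at $q$. For the resulting family,
$$p_c(\Phi)\le p<q\le\lim_np_c(\Phi_n).\qquad∎$$
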